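\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Infinite Square-Free Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every base $b\ge40$ one can append digits to an integer forever, one at a time, without leaving the square-free numbers. In base ten this can be done with two digits at a time, or with one digit at a time on the left. With one decimal digit at a time on the right, we obtain an infinite sequence whose terms are all square-free or twice a square-free number.
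\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Can one walk to infinity along the square-free integers by appending a digit at each step? Chen et al.\ \cite{Chen} recently described the state of this problem as follows:

\begin{quote}\small
``\dots\ no one has exhibited an explicit infinite sequence of digits that provably generates square-free integers at every step, nor has the existence of such a walk been established.''
\end{quote}

The question comes from work of Miller, Peng, Popescu, Siktar and Wattanawanichkul \cite{MPPSW}, whose random model predicts a positive answer. It is patterned on the older problem of truncatable primes \cite{AG}. For Fibonacci numbers and other linear recurrences such walks are well understood \cite{MPPW, MBBKM}.

In this paper we answer the square-free question affirmatively in all but finitely many bases. We do not settle its most familiar case, that of one decimal digit appended on the right. There we meet the required condition at every odd prime, but have to allow terms congruent to $4$ modulo $8$.

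\subsection{Statement of the Main Theorem}\

Fix a base $b\ge2$.

\begin{Def}
A {\bf walk} is an infinite sequence of integers $N_1,N_2,\dots$ with $1\le N_1<b$ and
$$
N_{n+1}=bN_n+d_n,\qquad 0\le d_n<b.
$$
Its {\bf limit} is the real number $\lim N_n/b^n$. A walk is {\bf square-free} if all of its terms are. We write $\cW_b$ for the set of limits of square-free walks.
\end{Def}

\begin{Def}
A square-free integer $N$ is a {\bf dead end} if none of the integers $bN+d$, $0\le d<b$, is square-free.
\end{Def}

On average, $6b/\pi^2$ of the extensions of an integer are square-free. However large this number is, the greedy construction of a walk can get stuck.

\begin{thm}[{\cite{Chen}; see also Mirsky \cite{Mirsky}}]
In every base, the dead ends have positive density.
\end{thm}

One can get past dead ends by quoting a bound for the gaps between square-free numbers. The bound $x^{1/5}\log x$ of Filaseta and Trifonov \cite{FT} extends any $n$-digit integer to a square-free one with $(1/4+o(1))n$ more digits. The gaps are unbounded, however, so no improvement of this kind can give a bounded number of digits. Our main result is that a single digit suffices.

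\begin{thm}[Main Theorem]\label{thm:1}
Square-free walks exist in every base $b\ge40$. For these bases $\cW_b$ has Hausdorff dimension greater than $1/2$, and
\begin{equation}\label{eq:dim}
\dim\cW_b=1-\frac{\log(\pi^2/6)+o(1)}{\log b}\qquad (b\to\infty).
\end{equation}
\end{thm}

Passing to a power of the base, we see that in {\it every} base one can walk to infinity on the square-free numbers with a fixed number of digits per step. In base ten we can say more.

\begin{thm}\label{thm:ten}\
\begin{enumerate}
\item[(a)] There is an infinite sequence of square-free integers, each obtained from the one before by appending two decimal digits on the right.
\item[(b)] There is a walk in base $10$ with no term divisible by $8$ or by the square of an odd prime. In particular, all of its terms are cube-free.
\item[(c)] There is an infinite sequence of square-free integers, each obtained from the one before by appending one non-zero decimal digit on the left.
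\end{enumerate}
\end{thm}

A qualitative form of (b) holds in all bases.

\begin{thm}\label{thm:all}
For every $b\ge2$ there is a walk in base $b$ such that the square divisors of its terms are bounded.
\end{thm}

\subsection{Ingredients}\

The $n$-digit integers whose truncations are all square-free form a thin set: for large $b$, their number is at most about $(6b/\pi^2)^n$. They are therefore far fewer than the dead ends, and density considerations cannot rule out that they are all dead ends. We also have no equidistribution theorem for this set in progressions.

Instead we sieve all lengths at once. We give an $n$-digit integer the weight $\beta^{-n}$, where $\sqrt b<\beta<b$, and suppose that the tree of survivors is finite. The weight of its boundary is then given by an exact formula, which serves as the main term.

Each boundary vertex is divisible by some $p^2$. We charge it to its ancestor $m$ generations back, where $b^m$ is comparable to $p^2$. An ancestor can be charged only a bounded number of times for each prime. So, relative to the weight of the tree, the contribution of $p$ is
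$$
O_b(\beta^{-m})=O_b(p^{-2s}),\qquad s=\frac{\log\beta}{\log b}>\frac12 .
$$
This is summable over $p$. If the sum is too small to account for the boundary, the tree must be infinite.

\begin{rmk}
Proving a tree infinite by such an inequality is the power series method of Golod and Shafarevich \cite{GS}. It was applied to words avoiding patterns by Bell and Goh \cite{BG}, and there are closely related arguments of J.~S.~Miller \cite{JMiller} and Rosenfeld \cite{Ros}. Divisibility by $p^2$ is not a forbidden pattern, since it depends on all of the digits. The point is that it can be charged like a pattern of length $2\log_b p$.
\end{rmk}

\begin{rmk}
For Theorem \ref{thm:ten}(b) we need a further saving, which comes from the fact that a multiple of $p^2$ stays one when zeros are appended. The resulting factor $R_m$ in Proposition \ref{prop:key} plays the role of the correlation polynomial of Guibas and Odlyzko \cite{GO}.
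\end{rmk}

\subsection{Organization}\

Section \ref{sec:prelim} contains two elementary estimates for sums over primes. In \S\ref{sec:setup} we introduce the weighted tree and state the Sieving Theorem. The main term is computed in \S\ref{sec:main}, and the contributions of the individual moduli are bounded in \S\ref{sec:err}. The Sieving Theorem is proved in \S\ref{sec:pfSieve}, and the results above are deduced from it in \S\ref{sec:pfMain}.

\subsection{Notation}\

The letter $p$ always denotes a prime, and $\pi(x)$ counts the primes up to $x$. We write $q\N$ for the set of positive multiples of $q$. The number of base $b$ digits of $N\ge1$ is denoted by $\ell(N)$, and $\ell(0)=0$. The {\it truncations} of $N$ are the integers $\lfloor N/b^j\rfloor$, $j\ge0$.

\section{Preliminaries}\label{sec:prelim}

The estimates in this section are not needed until \S\ref{sec:pfMain}.

\subsection{Estimates for a General Base}\

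Let $\beta$ be an integer with
\begin{equation}\label{eq:betaRange}
\sqrt b<\beta\le b\le 25\beta .
\end{equation}
For $p\ge5$, let $m_p\ge1$ be the largest integer with $b^{m_p}\le\beta p^2$, and set
\begin{equation}\label{eq:cp}
c_p:=\lceil b^{m_p}/p^2\rceil .
\end{equation}
Then $1\le c_p\le\beta$ and
\begin{equation}\label{eq:mp}
b^{m_p-1}\le p^2 .
\end{equation}

\begin{lem}\label{lem:general}
Put $\sigma(\beta):=\sum_{1\le i<\beta}i^{-1/2}$. For any set $\cP$ of primes $p\ge5$,
$$
\sum_{p\in\cP}\frac{c_p}{\beta^{m_p-1}}
\ \le\
\sum_{p\in\cP}\left\lfloor\frac{b-1}{p^2}\right\rfloor
+\frac{\sigma(\beta)\,b}{3(\beta-\sqrt b)} .
$$
\end{lem}

\begin{proof}
Let $\nu_k(p)$ be the number of integers $1\le i<\beta$ with $ip^2<b^k$. It equals $0$ for $k<m_p$, by \eqref{eq:mp}. It equals $c_p-1$ for $k=m_p$, and $\beta-1$ for $k>m_p$. Summing a geometric series gives
$$
\frac{c_p}{\beta^{m_p-1}}=\sum_{k\ge1}\frac{\nu_k(p)}{\beta^{k-1}} .
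$$
The term $k=1$ is at most $\lfloor (b-1)/p^2\rfloor$.

The $j$-th integer greater than $1$ and coprime to $6$ is at least $3j+1$, so there are at most $x/3$ primes in $[5,x]$. Hence
$$
\sum_{p\in\cP}\nu_k(p)\le\sum_{1\le i<\beta}\frac13\sqrt{\frac{b^k}{i}}=\frac{\sigma(\beta)}3\,b^{k/2}.
$$
It remains to note that $\sum_{k\ge2}b^{k/2}\beta^{1-k}=b/(\beta-\sqrt b)$.
\end{proof}

\subsection{Estimates for Base Ten}\

Here we must count the small primes exactly.

\begin{lem}\label{lem:ten}
Let $m_p$ be the largest integer with $10^{m_p}\le5p^2$, and let $c_p=\lceil10^{m_p}/p^2\rceil$. Then
\begin{equation}\label{eq:ten}
\sum_{p\ge11}\frac{c_p}{1+5+\dots+5^{m_p-1}}<1.61
\qquad\text{and}\qquad
\sum_{p\ge11}\frac{c_p}{6^{m_p-1}}<1.18 .
\end{equation}
\end{lem}

\begin{proof}
Let $C_m$ be the sum of $c_p$ over the primes $p\ge11$ with $m_p=m$. Only $11$ and $13$ have $m_p=2$, and $C_2=2$.

For $m\ge3$ put $X=10^{m/2}$. The primes with $m_p=m$ are those between $X/\sqrt5$ and $\sqrt2X$. For these, $c_p-1$ is the number of $i\in\{1,2,3,4\}$ with $p<X/\sqrt i$. None of these endpoints is a prime, so
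\begin{equation}\label{eq:Cm}
C_m=\sum_{i\in\{\frac12,1,2,3,4\}}\Big(\pi\big(X/\sqrt i\big)-\pi\big(X/\sqrt5\big)\Big).
\end{equation}
The values of $\pi(X/\sqrt i)$ and of $C_m$ for $3\le m\le 6$ are as follows.
$$
\begin{array}{c|rrrrrr|r}
 m & i=\frac12 & 1 & 2 & 3 & 4 & 5 & C_m\\ \hline
 3 & 14 & 11 & 8 & 7 & 6 & 6 & 16\\
 4 & 34 & 25 & 19 & 16 & 15 & 14 & 39\\
 5 & 86 & 65 & 48 & 42 & 37 & 34 & 108\\
 6 & 223 & 168 & 126 & 106 & 95 & 86 & 288
\end{array}
$$
The five intervals in \eqref{eq:Cm} have total length less than $1.963X$, and an interval of length $L$ contains at most $L/3+2$ integers coprime to $6$. Thus $C_m\le0.655X+10\le0.66\cdot10^{m/2}$ for $m\ge7$.

The first sum in \eqref{eq:ten} is therefore at most
$$
\frac26+\frac{16}{31}+\frac{39}{156}+\frac{108}{781}+\frac{288}{3906}
+\frac{0.66\cdot10^{7/2}}{19531\,(1-\sqrt{10}/5)}
<1.312+0.291 ,
$$
and the second is at most
$$
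\frac26+\frac{16}{6^2}+\frac{39}{6^3}+\frac{108}{6^4}+\frac{288}{6^5}
+\frac{0.66\cdot10^{7/2}}{6^6\,(1-\sqrt{10}/6)}
<1.079+0.095 .
$$
This proves both bounds.
\end{proof}

\section{Construction of the Tree and the Sieving Theorem}\label{sec:setup}

\subsection{Construction of the Tree}\

Arrange the non-negative integers in a tree with root $0$, the parent of $N\ge1$ being $\lfloor N/b\rfloor$. The root has $b-1$ children and every other vertex has $b$. Walks correspond to infinite paths leaving the root.

Fix a real number $\beta>1$, and define the weight of a set $\cA$ of vertices by
$$
\|\cA\|:=\sum_{N\in\cA}\beta^{-\ell(N)} .
$$
A {\it subtree} is a set $\cT$ of vertices that contains $0$ and is closed under taking parents. Its {\it boundary} $\partial\cT$ consists of the vertices outside $\cT$ whose parents lie in $\cT$.

\subsection{The Sieving Theorem}\

Let $\cB$ be a set of positive integers that we wish to avoid.

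\begin{Def}\label{def:cost}
A subset $\cA\subset\cB$ has {\bf cost} at most $\kappa$ if
$$
\beta\,\|\partial\cT\cap\cA\|\ \le\ \kappa\,\|\cT\|
$$
for every finite subtree $\cT$ disjoint from $\cB$.
\end{Def}

The cost bounds the weighted average number of children that a vertex loses to $\cA$.

\begin{thm}[The Sieving Theorem]\label{thm:Sieve}
Suppose that $\cB$ is a countable union of sets $\cA_j$ of cost at most $\kappa_j$, and that
\begin{equation}\label{eq:crit}
\beta+\sum_j\kappa_j\ \le\ b .
\end{equation}
Then there is a walk with no term in $\cB$. The limits of such walks form a set of Hausdorff dimension at least $\log\beta/\log b$.
\end{thm}

\section{Main Term Analysis}\label{sec:main}

The weight of the boundary depends only on the weight of the tree.

\begin{lem}\label{lem:main}
For every finite subtree $\cT$,
\begin{equation}\label{eq:main}
\beta\,\|\partial\cT\|=\beta-1+(b-\beta)\|\cT\| .
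\end{equation}
\end{lem}

\begin{proof}
The children of the vertices of $\cT$ have total weight $(b\|\cT\|-1)/\beta$, where the $-1$ accounts for the missing child of the root. These children make up the disjoint union of $\cT\setminus\{0\}$ and $\partial\cT$. So their weight also equals $\|\cT\|-1+\|\partial\cT\|$.
\end{proof}

The smallest primes will be removed together, using the following immediate consequence of Definition \ref{def:cost}.

\begin{lem}\label{lem:small}
If no vertex outside $\cB$ has more than $\kappa$ children in $\cA$, then $\cA$ has cost at most $\kappa$.
\end{lem}

For example, let $D(b)$ be the least possible number of integers divisible by neither $4$ nor $9$ among $b$ consecutive integers. Then $4\N\cup9\N$ has cost at most $b-D(b)$. The function $D$ is non-decreasing, and inclusion-exclusion gives
\begin{equation}\label{eq:D}
D(b)\ \ge\ b-\left\lceil\frac b4\right\rceil-\left\lceil\frac b9\right\rceil+\left\lfloor\frac b{36}\right\rfloor\ \ge\ \frac{2b}3-\frac{47}{18}.
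\end{equation}

\section{Error Term Analysis}\label{sec:err}

For a large modulus, Lemma \ref{lem:small} gives only the cost $1$, which cannot be summed over all primes. The key estimate looks back $m$ generations instead. Write
$$
R_m:=1+\beta+\dots+\beta^{m-1} .
$$

\begin{prop}\label{prop:key}
Let $q,m\ge1$ be integers with $b^{m-1}\le q$. For $y\ge0$, let $c(y)$ be the number of positive multiples of $q$ in $[yb^m,(y+1)b^m)$. Then for every finite subtree $\cT$,
\begin{equation}\label{eq:key}
\beta\,\|\partial\cT\cap q\N\|\ \le\ \frac1{R_m}\sum_{y\in\cT}c(y)\,\beta^{-\ell(y)} .
\end{equation}
In particular, $q\N$ has cost at most
\begin{equation}\label{eq:cost}
\frac{\lceil b^m/q\rceil}{R_m}\ \le\ \frac{\lceil b^m/q\rceil}{\beta^{m-1}} .
\end{equation}
\end{prop}

\begin{proof}
For $N\in\partial\cT\cap q\N$ and $0\le i<m$, put $M=Nb^i$. This is a positive multiple of $q$. It determines the pair $(N,i)$, because $N$ is the shortest truncation of $M$ that lies outside $\cT$. So the set of all these $M$ has weight
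\begin{equation}\label{eq:lower}
(1+\beta^{-1}+\dots+\beta^{1-m})\,\|\partial\cT\cap q\N\|
=\beta^{1-m}R_m\,\|\partial\cT\cap q\N\| .
\end{equation}

Now let $y=\lfloor M/b^m\rfloor$. Since $i<m$, this is a truncation of the parent of $N$, so $y\in\cT$. We claim that $\ell(M)=\ell(y)+m$. This is clear if $y\ge1$. If $y=0$, it follows from $b^{m-1}\le q\le M<b^m$.

Each $y$ arises from at most $c(y)$ values of $M$. Hence \eqref{eq:lower} is at most $\sum_{y\in\cT}c(y)\beta^{-\ell(y)-m}$, which is \eqref{eq:key}. Finally, $c(y)\le\lceil b^m/q\rceil$ gives \eqref{eq:cost}.
\end{proof}

For Theorem \ref{thm:ten}(b), the first four moduli need individual attention.

\begin{lem}\label{lem:four}
Let $b=10$ and $\beta=5$, and suppose that $\cB$ contains $8\N$, $9\N$, $25\N$ and $49\N$. Then these four sets have cost at most
$$
\frac{33}{25},\qquad 1,\qquad\frac23,\qquad\frac{11}{30},
$$
respectively.
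\end{lem}

\begin{proof}
Let $\cT$ be a finite subtree disjoint from $\cB$, and write $\cT(a,q)$ for the set of $y\in\cT$ with $y\equiv a\pmod q$.

{\it The modulus $8$.} A vertex $y$ has one child divisible by $8$, unless $y$ is a positive multiple of $4$, when it has two. Such a $y\in\cT$ lies in $\cT(4,8)$. Likewise, $y$ has one child congruent to $4\pmod 8$, unless $y\equiv2\pmod4$, when it has two. No vertex has more than three children congruent to $2\pmod4$. Therefore
\begin{align*}
5\,\|\partial\cT\cap8\N\|&\le\|\cT\|+\|\cT(4,8)\|,\\
5\,\|\cT(4,8)\|&\le\|\cT\|+\|\cT(2,4)\|,\\
5\,\|\cT(2,4)\|&\le3\|\cT\| .
\end{align*}
The cost is thus at most $1+\frac15+\frac3{25}=\frac{33}{25}$.

{\it The modulus $9$.} A vertex that is not a positive multiple of $9$ has exactly one child divisible by $9$. Apply Lemma \ref{lem:small}.

{\it The modulus $25$.} Take $m=2$ in \eqref{eq:cost}, where $R_2=6$.

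{\it The modulus $49$.} Take $m=2$ in \eqref{eq:key}. We have $c(y)\le3$, with equality only if $100y$ or $100y+1$ is a positive multiple of $49$. For $y\in\cT$ the first case is impossible, and the second means that $y\equiv24\pmod{49}$. A vertex has at most one child in this class, so $\|\cT(24,49)\|\le\|\cT\|/5$. The cost is thus at most $(2+\frac15)/6=\frac{11}{30}$.
\end{proof}

\section{Proof of the Sieving Theorem}\label{sec:pfSieve}

Call a walk {\it good} if it has no term in $\cB$. Let $\cC$ be any set of positive integers that contains a term of every good walk. We claim that
\begin{equation}\label{eq:cut}
\|\cC\|\ \ge\ 1-\frac1\beta .
\end{equation}

Let $\cT$ be the set of vertices with no truncation in $\cB\cup\cC$. This is a subtree disjoint from $\cB$. It contains no infinite path, so it is finite by K\H{o}nig's lemma. Its boundary lies in $\cB\cup\cC$. Hence Lemma \ref{lem:main} gives
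$$
\beta-1+(b-\beta)\|\cT\|
=\beta\,\|\partial\cT\|
\le\beta\,\|\cC\|+\Big(\sum_j\kappa_j\Big)\|\cT\| ,
$$
and \eqref{eq:cut} follows from \eqref{eq:crit}.

If there were no good walk, we could take $\cC=\emptyset$, contradicting \eqref{eq:cut}. This proves the first assertion.

For the second, put $s=\log\beta/\log b$, and cover the limits of the good walks by countably many intervals $I$ with $0<|I|<1$. For each $I$, choose $n\ge1$ with $b^{-n}\le|I|<b^{1-n}$. Place in $\cC$ every $n$-digit integer $N$ for which $[N/b^n,(N+1)/b^n]$ meets $I$. There are at most $b+2$ such integers, each of weight $\beta^{-n}\le|I|^s$.

A walk with limit in $I$ has its $n$-th term among these integers. So \eqref{eq:cut} applies, and gives
$$
\sum_I|I|^s\ \ge\ \frac{1-1/\beta}{b+2} .
$$
The set of limits therefore has positive $s$-dimensional Hausdorff measure. \qed

\section{Proofs of Theorems \ref{thm:1}, \ref{thm:ten} and \ref{thm:all}}\label{sec:pfMain}

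\subsection{Proof of Theorem \ref{thm:1}}\

Let $\cB$ be the set of positive integers that are not square-free. Write it as the union of $4\N\cup9\N$ and the sets $p^2\N$ with $p\ge5$. Let $\beta$ be an integer satisfying \eqref{eq:betaRange}.

By \eqref{eq:mp} and \eqref{eq:cost}, the set $p^2\N$ has cost at most $c_p\beta^{1-m_p}$. By Lemma \ref{lem:general}, condition \eqref{eq:crit} therefore holds as soon as
\begin{equation}\label{eq:F}
F(b):=\beta+\sum_{p\ge5}\left\lfloor\frac{b-1}{p^2}\right\rfloor+\frac{\sigma(\beta)\,b}{3(\beta-\sqrt b)}\ \le\ D(b) .
\end{equation}

For $40\le b\le71$ take $\beta=15$, for which $\sigma(15)/3<2.052$. Both sides of \eqref{eq:F} are then non-decreasing in $b$. To verify it on a range $b_1\le b\le b_2$, it suffices to compare $F(b_2)$ with the lower bound \eqref{eq:D} for $D(b_1)$:
$$
\begin{array}{c|ccccccc}
b_1 & 40 & 42 & 45 & 50 & 53 & 58 & 65\\
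b_2 & 41 & 44 & 49 & 52 & 57 & 64 & 71\\ \hline
F(b_2)< & 25.8 & 26.8 & 28.6 & 31.8 & 33.8 & 36.8 & 40.2\\
D(b_1)\ge & 26 & 27 & 29 & 32 & 34 & 37 & 41
\end{array}
$$

For $b\ge72$ take $\beta=\lceil b/3\rceil\le(b+2)/3$. We have
$$
\sum_{p\ge5}\frac1{p^2}<0.092,\qquad
\sigma(\beta)\le2\sqrt{b/3}-1,\qquad
\frac b{3(\beta-\sqrt b)}\le\frac1{1-3/\sqrt b}<1.55 .
$$
Together with \eqref{eq:D}, these give
$$
D(b)-F(b)\ \ge\ 0.241\,b-1.79\sqrt b-1.74 .
$$
The right side is positive at $b=72$ and increasing from there on.

Thus \eqref{eq:F} holds for every $b\ge40$, with some $\beta>\sqrt b$. The Sieving Theorem shows that square-free walks exist and that $\dim\cW_b>1/2$.

It remains to prove \eqref{eq:dim}. Fix an integer $z\ge20$, and put $\delta_z=\prod_{p\le z}(1-p^{-2})$. Among any $b$ consecutive integers, $\delta_zb+O_z(1)$ are divisible by no $p^2$ with $p\le z$. In particular, $\cW_b$ is covered by $(\delta_zb+O_z(1))^n$ intervals of length $b^{-n}$, for every $n$.

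In the other direction, take $\beta=\lfloor(\delta_z-2/z)b\rfloor$, which is at least $b/2$ for large $b$. By Lemma \ref{lem:small}, the union of the sets $p^2\N$ with $p\le z$ has cost at most $(1-\delta_z)b+O_z(1)$. By Lemma \ref{lem:general}, the primes $p>z$ have total cost at most $b/z+O(\sqrt b)$. So \eqref{eq:crit} holds once $b$ is large in terms of $z$. We conclude that
$$
(\delta_z-2/z)\,b-1\ \le\ b^{\dim\cW_b}\ \le\ \delta_zb+O_z(1) .
$$
Since $\delta_z\to6/\pi^2$ as $z\to\infty$, this proves \eqref{eq:dim}. \qed

\subsection{Proof of Theorem \ref{thm:ten}}\

Part (a) is Theorem \ref{thm:1} with $b=100$.

For (b), take $b=10$ and $\beta=5$, and let $\cB$ be the union of $8\N$ and the sets $p^2\N$ with $p$ odd. Use Lemma \ref{lem:four} for the first four moduli. For $p\ge11$, use the first expression in \eqref{eq:cost} with $m=m_p$, together with Lemma \ref{lem:ten}. The left side of \eqref{eq:crit} is then less than
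$$
5+\frac{33}{25}+1+\frac23+\frac{11}{30}+1.61\ <\ 9.97 ,
$$
and the Sieving Theorem applies.

For (c) we repeat the argument on a different tree. Its vertices are the finite words in the digits $1,\dots,9$, and the parent of a word is obtained by deleting its leading digit. The root is the empty word, which we read as $0$. Every vertex has nine children. Define weights as before, with $\beta=6$.

Let $\cT$ consist of the root and of the words that end in $1$, $3$, $7$ or $9$ and have all of their non-empty suffixes square-free. By K\H{o}nig's lemma, it suffices to show that $\cT$ is infinite. Suppose it is finite. Counting children as in Lemma \ref{lem:main} gives
\begin{equation}\label{eq:leftMain}
6\,\|\partial\cT\|=6+3\|\cT\| .
\end{equation}

The boundary contains the words $2,4,5,6,8$, of total weight $5/6$. Every other boundary word is coprime to $10$ and not square-free, so it is divisible by $9$ or by some $p^2$ with $p\ge7$. Each vertex has exactly one child divisible by $9$, so $6\|\partial\cT\cap9\N\|\le\|\cT\|$.

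For $p\ge7$, take $m=m_p$ and $c_p$ as in Lemma \ref{lem:ten}; in particular $m_7=2$ and $c_7=3$. A word $N\in\partial\cT\cap p^2\N$ has at least $m$ digits, because $p^2\ge10^{m-1}$. Deleting its $m$ leading digits leaves a word $y\in\cT$, and
$$
N=y+10^{\ell(y)}w,\qquad 0<w<10^m .
$$
Given $y$, the integer $w$ lies in a single class modulo $p^2$, so it has at most $c_p$ possible values. Hence $\|\partial\cT\cap p^2\N\|\le c_p6^{-m_p}\|\cT\|$.

Adding these contributions and using Lemma \ref{lem:ten}, we get
$$
6\,\|\partial\cT\|\ \le\ 5+\Big(1+\frac36+1.18\Big)\|\cT\| .
$$
This contradicts \eqref{eq:leftMain}. \qed

\begin{rmk}
Replacing $8\N$ by $4\N$ in (b) would settle the decimal problem. But every vertex has at least two children divisible by $4$, while the proof of (b) can afford a cost of only about $1.36$ for the prime $2$. The estimates here therefore do not reach that case.
\end{rmk}

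\subsection{Proof of Theorem \ref{thm:all}}\

Take $\beta=b^{3/4}$, and let $\cB$ be the union of the sets $d^2\N$ over all integers $d>H$, where $H\ge1$ is to be chosen. For each $d$, let $m$ be the least integer with $b^m\ge d^2$. Then $b^{m-1}<d^2$, so by \eqref{eq:cost} the cost of $d^2\N$ is at most
$$
b\,\beta^{1-m}\ \le\ b\beta\,d^{-3/2} .
$$
If $H$ is large enough, the sum of these costs is at most $b-\beta$. The Sieving Theorem then gives a walk none of whose terms has a square divisor larger than $H^2$. \qed

\end{document}
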